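\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of Borel--Cantelli lemmas]{Short proofs of Borel--Cantelli lemmas for systems with Lipschitz decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(T,X,\mu)$ be a dynamical system on a metric space in which thin annuli have small measure, and let $(B_i)$ be a sequence of balls with $\mu(B_i)\ge i^{-\gamma}$, $0<\gamma<1$. Haydn, Nicol, Persson and Vaienti proved that fast enough polynomial decay of correlations for Lipschitz functions makes $(B_i)$ a strong Borel--Cantelli sequence.

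We give a short self-contained proof. The correlation of two balls has a bound depending only on the time between them. A geometric mean of this bound and the trivial one controls the variance in a single line, with no separation of short and long times. The argument needs a lower rate of decay than the original. It also proves the three theorems of the same authors on exponential decay, and removes the return time hypothesis from one of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ preserve a probability measure $\mu$ on $X$. Given measurable sets $B_1,B_2,\ldots$, write
\[
\mu_i=\mu(B_i),\qquad S_n(x)=\sum_{i=1}^n 1_{B_i}(T^ix),\qquad E_n=\sum_{i=1}^n\mu_i .
\]
By the classical Borel--Cantelli lemmas, $S_n(x)$ stays bounded for $\mu$ a.e.\ $x$ if $E_n$ does, while $S_n/E_n\to1$ a.e.\ if $E_n\to\infty$ and the sets $T^{-i}B_i$ are independent. Without independence, a sequence with $E_n\to\infty$ is called Borel--Cantelli (BC) if $S_n\to\infty$ a.e., and strong Borel--Cantelli (SBC) if $S_n/E_n\to1$ a.e.

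For intervals under expanding maps, the SBC property goes back to Philipp~\cite{Philipp}. Chernov and Kleinbock~\cite{CK} and Dolgopyat~\cite{Dolgopyat} treated hyperbolic and partially hyperbolic systems, and Kim~\cite{Kim} and Gupta, Nicol and Ott~\cite{GNO} treated non-uniformly expanding maps. Galatolo~\cite{Galatolo} derived the property for certain nested balls from decay of correlations for Lipschitz functions.

Haydn, Nicol, Persson and Vaienti~\cite{HNPV} allowed the balls to have arbitrary centers, assuming that annuli of width $\epsilon$ have measure less than $\epsilon^\delta$. Their main result \cite[Theorem~3.1]{HNPV} is that balls with $\mu_i\ge i^{-\gamma}$, $0<\gamma<1$, form an SBC sequence when correlations decay like $k^{-q}$ with
\begin{equation}\label{eq:old}
q>\frac{2/\delta+\gamma+1}{1-\gamma}.
\end{equation}
Their proof has four steps.
\begin{itemize}
\item[(a)] Replace $S_n$ by a sum of Lipschitz observations whose norms grow with $i$.
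\item[(b)] Compare the two sums by the first Borel--Cantelli lemma.
\item[(c)] Cut the correlation sum into short and long times, and tune the cut against the growing norms.
\item[(d)] Apply Sprindzuk's lemma.
\end{itemize}

The simplest proof we know of in the literature is that of Luzia~\cite{Luzia}. He replaces (d) by an elementary subsequence argument, and lowers the threshold to $(2/\delta+\gamma)/(1-\gamma)$. He keeps (a), (b) and (c).

In this note we dispense with these three steps as well. Lipschitz functions appear once, in an inequality for two fixed balls (Lemma~\ref{lem:balls}). No growing norms are left to compensate for, and a geometric mean gives $\Var(S_n)\le CE_n^{1+\gamma}$ for the sum $S_n$ itself. The whole proof consists of Proposition~\ref{prop:law}, Remark~\ref{rem:annuli}, Lemma~\ref{lem:balls} and the few lines proving Theorem~\ref{thm:poly}. Sections~\ref{sec:log}--\ref{sec:short} obtain the other three theorems of \cite{HNPV} from the same lemma.

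The individual devices are known, and what we add is the way they are combined. Smoothing indicators is standard in extreme value theory~\cite{Collet}, and He \cite[Section~2]{He} smooths rectangles at a scale set by the time lag, under exponential decay of H\"older versus $L^1$ correlations. The geometric mean is the idea behind Davydov's covariance inequality~\cite{Davydov}. General Borel--Cantelli criteria in terms of mixing coefficients, including pairwise ones, are due to Dedecker, Merlev\`ede and Rio~\cite{DMR}.

We write $E(\phi)=\int\phi\,d\mu$. The letter $C$ denotes constants that may change from line to line but do not depend on the indices $i$, $k$, $n$. To pass from variances to almost sure limits we use the textbook argument for pairwise independent events~\cite{Durrett}, as do Galatolo and Luzia.

\begin{prop}\label{prop:law}
Let $Z_n=Y_1+\dots+Y_n$, where $0\le Y_i\le1$, and suppose $M_n=E(Z_n)\to\infty$. If $\Var(Z_n)\le CM_n^{2-a}$ for some $a>0$ and all large $n$, then $Z_n/M_n\to1$ a.e.
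\end{prop}

\begin{proof}
Let $n_k$ be the first $n$ with $M_n\ge k^{2/a}$. Then $E\bigl((Z_{n_k}/M_{n_k}-1)^2\bigr)\le Ck^{-2}$ is summable, so $Z_{n_k}/M_{n_k}\to1$ a.e. Since $M_{n_k}<k^{2/a}+1$, we have $M_{n_{k+1}}/M_{n_k}\to1$. The result follows because, for $n_k\le n\le n_{k+1}$,
\[
\frac{Z_{n_k}}{M_{n_{k+1}}}\le\frac{Z_n}{M_n}\le\frac{Z_{n_{k+1}}}{M_{n_k}}. \qedhere
\]
\end{proof}

\section{Assumptions}

From now on $(X,d)$ is a metric space, $\mu$ is a $T$-invariant Borel probability measure, and $\|\phi\|_{\mathrm{Lip}}$ is the supremum of $|\phi|$ plus its Lipschitz constant. We make the two assumptions of \cite{HNPV}, except that the rate need not be summable.
\begin{itemize}
\item[(A)] There are numbers $p(k)>0$ such that for all Lipschitz $\phi,\psi$ and all $k\ge1$,
\[
|E(\phi\cdot\psi\circ T^k)-E(\phi)E(\psi)|\le p(k)\|\phi\|_{\mathrm{Lip}}\|\psi\|_{\mathrm{Lip}}.
\]
\item[(B)] There are $r_0>0$ and $0<\delta<1$ such that for $z\in X$ and $0<\epsilon<r\le r_0$,
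\[
\mu\{x: r<d(x,z)<r+\epsilon\}<\epsilon^\delta .
\]
\end{itemize}
Balls may be open or closed, and their radii lie in the range $(0,r_0]$ covered by (B). This restriction is tacit in \cite{HNPV}, where (B) is applied at the radius of each $B_i$, and it cannot be dropped (see Section~\ref{sec:disc}). Altering finitely many $B_i$ changes $S_n$ and $E_n$ by bounded amounts, so conditions on the balls matter only for large $i$.

\begin{remark}\label{rem:annuli}
Like the earlier proofs, ours uses (B) without the condition $\epsilon<r$. Precisely, there is $K$ such that
\begin{equation}\label{eq:annuli}
\mu\{x:r\le d(x,z)<r+\epsilon\}\le K\epsilon^\delta\qquad(0<r\le r_0,\ \epsilon>0).
\end{equation}
To see this we may assume $3\epsilon\le r_0$, by taking $K\ge(3/r_0)^\delta$. If $r>3\epsilon$, apply (B) with inner radius $r-\epsilon$ and width $2\epsilon$. If $r\le3\epsilon$, the set is covered by the annuli $\{t_j<d(x,z)<\frac74t_j\}$ with $t_j=3\epsilon(2/3)^j$, $j\ge0$. By (B) their total measure is at most $\sum_jt_j^\delta=C\epsilon^\delta$.
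\end{remark}

\begin{lemma}\label{lem:balls}
For any two balls $B,B'$ and any $k\ge1$,
\[
\mu(B\cap T^{-k}B')-\mu(B)\mu(B')\le(2K+4)\,p(k)^{\delta/(2+\delta)} .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=p(k)^{1/(2+\delta)}$. We may assume $\epsilon\le1$, as the left side is at most $1$. The function $\phi(x)=\max\{0,1-d(x,B)/\epsilon\}$ satisfies $1_B\le\phi\le1$ and $\|\phi\|_{\mathrm{Lip}}\le2/\epsilon$, and \eqref{eq:annuli} gives $E(\phi)\le\mu(B)+K\epsilon^\delta$. Define $\psi$ in the same way from $B'$. By (A),
\begin{align*}
\mu(B\cap T^{-k}B')\le E(\phi\cdot\psi\circ T^k)&\le E(\phi)E(\psi)+4p(k)\epsilon^{-2}\\
&\le\mu(B)\mu(B')+2K\epsilon^\delta+4\epsilon^\delta. \qedhere
\end{align*}
\end{proof}

For a sequence of balls $(B_i)$ and $k\ge0$, let $c_i(k)$ be the positive part of
\[
\mu(B_i\cap T^{-k}B_{i+k})-\mu_i\mu_{i+k}.
\]
By invariance of $\mu$, this difference is the covariance of the $i$th and $(i+k)$th terms of $S_n$. Setting $p(0)=1$, we therefore have
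\begin{equation}\label{eq:basic}
\Var(S_n)\le2\sum_{i=1}^n\sum_{k=0}^{n-i}c_i(k),\qquad
c_i(k)\le\min\bigl\{\mu_i,\ Cp(k)^{\delta/(2+\delta)}\bigr\}.
\end{equation}
Note that (B) has been used only at the centers of the balls.

\section{Sequences of balls with $\mu(B_i)\ge i^{-\gamma}$}

\begin{thm}\label{thm:poly}
Assume (A) and (B) with $p(k)\le Ck^{-q}$. Let $0<\gamma<1$ and let $(B_i)$ be balls with $\mu(B_i)\ge i^{-\gamma}$, or merely with $E_n\ge cn^{1-\gamma}$ for some $c>0$ and all large $n$. If
\[
q>\frac{2/\delta+1}{1-\gamma},
\]
and in particular if \eqref{eq:old} holds, then $S_n(x)/E_n\to1$ for $\mu$ a.e.\ $x$.
\end{thm}

\begin{proof}
Let $s=q\delta/(2+\delta)$, so that the hypothesis on $q$ reads $s(1-\gamma)>1$. By \eqref{eq:basic} and the inequality $\min\{u,v\}\le u^\gamma v^{1-\gamma}$,
\[
c_i(k)\le C\mu_i^\gamma\,(k+1)^{-s(1-\gamma)} .
\]
This is summable in $k$. Hence, by H\"older's inequality, for large $n$
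\[
\Var(S_n)\le C\sum_{i=1}^n\mu_i^\gamma\le Cn^{1-\gamma}E_n^\gamma\le CE_n^{1+\gamma},
\]
and Proposition~\ref{prop:law} applies with $a=1-\gamma$.
\end{proof}

\begin{remark}\label{rem:better}
Other weights in the geometric mean show that it is enough to have
\begin{equation}\label{eq:new}
q>\Bigl(\frac2\delta+1\Bigr)\max\Bigl\{2\gamma,\frac{\gamma}{1-\gamma}\Bigr\}.
\end{equation}
If $s\ge1$, use $c_i(k)\le C\mu_i^{1-1/s}(k+1)^{-1}$ to get
\[
\Var(S_n)\le Cn^{1/s}E_n^{1-1/s}\log n\le CE_n^2\,n^{\gamma/s-(1-\gamma)}\log n .
\]
If $s<1$, use $c_i(k)\le C(k+1)^{-s}$ to get $\Var(S_n)\le Cn^{2-s}\le CE_n^2\,n^{2\gamma-s}$. In both cases \eqref{eq:new} makes the last exponent of $n$ negative. Since $E_n\le n$, Proposition~\ref{prop:law} applies.

The threshold \eqref{eq:new} is below Luzia's for every $\gamma$, and tends to $0$ with $\gamma$. The corresponding conditions on $s$ appear in \cite{DMR}, for $L^1$ convergence under pairwise mixing.
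\end{remark}

\section{Exponential decay and sequences with $\mu(B_i)\ge\frac{\log i}{i}$}\label{sec:log}

In this section and the next two we assume (A) and (B) with $p(k)\le C\alpha^k$, $0<\alpha<1$. Then \eqref{eq:basic} gives $c_i(k)\le Ce^{-bk}$ for some $b>0$. Summing a geometric series,
\begin{equation}\label{eq:tail}
\sum_{k>b^{-1}\log(1/u)}c_i(k)\le Cu\qquad\text{uniformly in }0<u\le1 .
\end{equation}
Take $u=i^{-2}$ and bound each of the remaining terms by $\mu_i$. This gives
\begin{equation}\label{eq:row}
\sum_{k\ge0}c_i(k)\le C\mu_i\log(i+2)+Ci^{-2}.
\end{equation}
The next statement contains \cite[Theorem~4.1]{HNPV}. See \cite{Luzia} for a refinement with iterated logarithms.

\begin{thm}\label{thm:log}
Let $(B_i)$ be balls with $\mu(B_i)\ge c(\log i)/i$, or merely with $E_n\ge c(\log n)^\beta$ for large $n$, where $c>0$ and $\beta>1$. Then $S_n(x)/E_n\to1$ for $\mu$ a.e.\ $x$.
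\end{thm}

\begin{proof}
The first hypothesis implies the second with $\beta=2$ and a smaller $c$. By \eqref{eq:basic} and \eqref{eq:row}, $\Var(S_n)\le CE_n\log n\le CE_n^{1+1/\beta}$ for large $n$. Apply Proposition~\ref{prop:law}.
\end{proof}

\section{Sequences of balls with $\mu(B_i)\ge i^{-1}$}

In \cite[Theorem~5.1]{HNPV} the bound $\limsup S_n/E_n\ge1$ is proved for nested balls with $\mu(B_i)\ge1/i$ whose rescaled return times have a limit law with no atom at $0$. Neither the nesting nor the limit law is needed.

\begin{thm}\label{thm:harm}
Let $(B_i)$ be balls with $\mu(B_i)\ge c/i$ for some $c>0$, or merely with $\sum_i\mu(B_i)/\log(i+2)=\infty$. Then for $\mu$ a.e.\ $x$
\[
\limsup_{n\to\infty}\frac{S_n(x)}{E_n}\ge1 .
\]
In particular $(B_i)$ is BC.
\end{thm}

\begin{remark}
The journal version of \cite{HNPV} obtains the BC property from exponential decay when $C_1/i\le\mu(B_i)\le C_2/i$. Our divergence condition is the one under which Tasche~\cite{Tasche} proved the BC property for events that are strongly mixing at a geometric rate and have non-increasing probabilities. For the use of weights in second moment Borel--Cantelli arguments, see Feng, Li and Shen~\cite{FLS}.
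\end{remark}

\begin{proof}
Let $w_i=1/\log(i+2)$ and $Z_n=\sum_{i=1}^nw_i1_{B_i}\circ T^i$, so that $M_n=E(Z_n)\to\infty$. The weights decrease and are at most $1$, so \eqref{eq:row} gives
\[
\Var(Z_n)\le2\sum_{i=1}^nw_i^2\sum_{k\ge0}c_i(k)\le CM_n+C.
\]
By Proposition~\ref{prop:law}, $Z_n(x)/M_n\to1$ for a.e.\ $x$. Fix such an $x$, and suppose $S_i(x)\le\lambda E_i$ for all large $i$. Summation by parts shows that
\[
Z_n(x)-\lambda M_n=w_n\bigl(S_n(x)-\lambda E_n\bigr)+\sum_{i=1}^{n-1}(w_i-w_{i+1})\bigl(S_i(x)-\lambda E_i\bigr)
\]
is bounded above. Dividing by $M_n$ and letting $n\to\infty$ gives $\lambda\ge1$.
\end{proof}

\subsection{An application of Theorem~\ref{thm:harm}}
The dispersing billiard maps of Young~\cite{Young} and Chernov~\cite{Chernov} mix exponentially, and (B) holds because the invariant density is bounded. For these maps the theorem applies to every choice of centers, whether fixed or moving. The argument through return time laws covers only almost every fixed center.

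\section{Short returns and sequences with $\mu(B_i)\ge(i\log i)^{-1}$}\label{sec:short}

We use the short return condition of \cite{HNPV} at a point $z$ in the following form.
\begin{itemize}
\item[(C)] There are $\eta>0$, $\kappa>1$ and balls $D_m$ centered at $z$ such that, for all large $m$, we have $\mu(D_m)\ge(m\log m)^{-1}$ and
\[
\mu(D_m\cap T^{-k}D_m)\le m^{-1-\eta}\qquad\text{for }1\le k\le(\log m)^\kappa .
\]
\end{itemize}
The $D_m$ may be the targets themselves or a fixed reference sequence. Applying the next result at $\mu$ a.e.\ $z$ gives \cite[Theorem~6.1]{HNPV}.

\begin{thm}
Suppose (C) holds at $z$. Let $(B_i)$ be decreasing balls centered at $z$ with $\mu(B_i)\ge(i\log i)^{-1}$ for large $i$, or merely with $E_n\to\infty$. Then $S_n(x)/E_n\to1$ for $\mu$ a.e.\ $x$.
\end{thm}

\begin{proof}
If the $\mu_i$ are bounded away from $0$, Theorem~\ref{thm:log} applies, so assume $\mu_i\to0$. Let $i$ be large, and choose $m$ with
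\[
m\log m<1/\mu_i\le(m+1)\log(m+1).
\]
Then $m$ is large too, so $b^{-1}\log(1/\mu_i)\le(\log m)^\kappa$. The balls are concentric and $\mu_i<\mu(D_m)$, so $B_{i+k}\subset B_i\subset D_m$. By (C), and \eqref{eq:tail} with $u=\mu_i$,
\[
\sum_{k\ge0}c_i(k)\le\mu_i+(\log m)^\kappa m^{-1-\eta}+C\mu_i\le C\mu_i .
\]
Hence $\Var(S_n)\le CE_n+C$, and Proposition~\ref{prop:law} applies.
\end{proof}

\section{Discussion}\label{sec:disc}

\noindent(1) The theorems fail for balls whose radii are not covered by (B). Let $T$ be a hyperbolic automorphism of $\mathbb{R}^2/\mathbb{Z}^2$ with Lebesgue measure, and let $F$ be a closed set of measure $\frac12$. Adjoin fixed points $z_1,z_2,\ldots$ of measure zero at mutual distance $2$, and put $d(z_i,x)=1+d(x,T^iF)$ for $x$ in the torus. This defines a metric for which (A) holds with an exponential rate and (B) holds with $r_0=\frac1{10}$. The closed unit ball about $z_i$ is $\{z_i\}\cup T^iF$, and for these balls $S_n/E_n=2\cdot1_F$ a.e.

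\smallskip
\noindent(2) We have proved the limits asserted in the four theorems of \cite{HNPV}. We have not pursued error terms for $S_n-E_n$, such as the one in the remark following \cite[Theorem~3.1]{HNPV}. For those, Sprindzuk's lemma is a sharper tool than Proposition~\ref{prop:law}.

\smallskip
\noindent(3) We do not know whether the threshold \eqref{eq:new} is optimal under (A) and (B) for $\gamma\ge\frac12$.

\end{document}
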